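\documentclass{amsart}

\usepackage{amssymb,amsmath,tikz}
\usepackage[colorlinks=false]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sech}{sech}
\newcommand{\sn}{\smallskip\noindent}
\newcommand{\mn}{\medskip\noindent}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Bicycle paths, elasticae and least squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of two theorems of Ardentov, Bor, Le~Donne, Montgomery and Sachkov. The front wheel of a shortest bicycle path follows a line or a non-inflectional elastica, and it follows a line or an Euler soliton if the path stays shortest forever. We use no Hamiltonian, no maximum principle and no sub-Riemannian theory. Once the heading of the bicycle is prescribed, the best motion of the back wheel is found by least squares, and one completed square gives both the necessary and the sufficient conditions.
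\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Model a bicycle by a segment of length $\ell$ in the plane, with a wheel at each end. The front wheel may go anywhere, but the back wheel cannot slip sideways: its velocity must lie along the segment. A motion obeying this rule is a {\em bicycle path}. The curves drawn by the wheels are its {\em front} and {\em back tracks}, and its {\em length} is the distance travelled by the front wheel.

{\em Which paths are shortest between two given placements of the bicycle?} Such paths are called {\em minimizing}. They were described in \cite{ABLMS}, whose two main theorems we reprove here. Similar curves are said to have the same {\em shape}, and the {\em width} of a curve is the infimum of the widths of the strips containing it.

\begin{theorem}\label{thm:main1}
Along a minimizing bicycle path, the front wheel follows either a straight line or an arc of a non-inflectional elastica of width at most $2\ell$. Conversely, each non-inflectional elastica has the shape of the front track of a bicycle path all of whose sufficiently short arcs are minimizing.
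\end{theorem}

Elasticae are recalled in Section \ref{sec:elasticae}. Long arcs of the paths in the theorem usually fail to minimize. The exceptions are the {\em metric lines}: paths of infinite length in both directions, all of whose compact arcs are minimizing.

\begin{theorem}\label{thm:main2}
The metric lines are exactly the bicycle paths in which
\begin{enumerate}
\item the front wheel runs along a straight line, and the back wheel along a tractrix or a straight line; or
\item the front wheel runs along an Euler soliton of width $2\ell$, and the back wheel along a tractrix.
\end{enumerate}
The half turn of the bicycle about its back wheel is an isometric involution of the space of placements. It exchanges the paths of type {\em (2)} with those paths of type {\em (1)} whose back track is a tractrix.
\end{theorem}

\sn{\bf About the proofs.} Take $\ell=1$, let $\theta$ be the heading of the bicycle and $u$ the signed speed of the back wheel. The squared speed of the front wheel is $u^2+\dot\theta^2$, and the displacement of the back wheel is $\int ue^{i\theta}dt$. For a fixed function $\theta$ we thus have a quadratic cost and a {\em linear} constraint. Orthogonal projection solves this problem: in suitable axes, $u=a\cos\theta$ for a constant $a\ge0$.

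Completing the square leaves a functional $J$ of $\theta$ alone, free of the constraint. Minimizing paths give critical points of $J$, and $J$ is convex on short intervals. These facts yield the two halves of Theorem \ref{thm:main1}. The formula $u=a\cos\theta$ also shows that the back wheel advances at a rate of at most $\min(a,1/a)$. This is too slow for a metric line unless $a=1$, which leads to Theorem \ref{thm:main2}.

\sn{\bf Comparison with previous works.} The proof in \cite{ABLMS} rests on two general theorems, quoted from \cite{tour}: minimizers of a contact sub-Riemannian structure are projections of solutions of a Hamiltonian system, and short arcs of such projections minimize. The extension to $\R^n$ by Bor, Jackman and Tabachnikov \cite{BJT} has the same foundation. The earlier work of Moiseev and Sachkov \cite{MS,S1,S2} finds exactly when each geodesic stops minimizing, using the maximum principle and elliptic functions. Wang, Ku and Bravo-Doddoli \cite{WKB} classify the metric lines again, by symplectic reduction and Hamilton--Jacobi theory.

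Here both general theorems are replaced by the identity \eqref{eq:energy}, which also gives an explicit length up to which arcs minimize. The metric lines are singled out by a pointwise inequality, with no discussion of periods or vertices. Beyond calculus, we need only Wirtinger's inequality and the fact that a function with a bounded weak derivative is Lipschitz.

Several ingredients are borrowed. Equations \eqref{eq:ode} are the geodesic equations of \cite{ABLMS}, reached by another road. The use of the half turn and the pivot--ride--pivot shortcut in Section \ref{sec:lines} come from that paper. The relation $|\kappa|=|\dot f-a|$ appears, in a three-dimensional form, in \cite{BJT}. Eliminating a linear control through a Gram matrix is the classical method for minimum energy control \cite{Kalman}.

\section{Wider context}

The placements of the bicycle form a copy of the group of rigid motions of the plane, and the length of bicycle paths defines a left-invariant sub-Riemannian metric on it. The same metric is used in models of vision \cite{CS}. The half turn underlies the `bicycle correspondence' between front tracks, which is tied to integrable systems in \cite{BLPT}. Convexity has also been used to identify shortest paths in step-two Carnot groups \cite{Li}. None of this is needed below.

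\section{Concepts used in the proofs}

We identify the plane with $\C$, write $\langle\cdot,\cdot\rangle$ for the Euclidean inner product, and rescale so that $\ell=1$.

\subsection{Elasticae}\label{sec:elasticae}
An {\em elastica} is a unit speed curve, defined on all of $\R$, whose signed curvature satisfies
\begin{equation}\label{eq:elastica}
\ddot\kappa+\tfrac12\kappa^3+A\kappa=0
\end{equation}
for some constant $A$. A curve similar to an elastica is again one. An elastica is {\em non-inflectional} if $\kappa$ never vanishes. In that case, reflect it so that $\kappa>0$, and put $M=\sup\kappa$, $m=\inf\kappa$. Then
\begin{equation}\label{eq:Mm}
M\text{ is attained, and }A=-\tfrac14(M^2+m^2).
\end{equation}
This is clear for constant $\kappa$. Otherwise, integrate \eqref{eq:elastica} to get $4\dot\kappa^2=8B-4A\kappa^2-\kappa^4$, with $B$ constant. So $\kappa$ is bounded, and $m<M$ are zeros of the right side, which must then equal $(M^2-\kappa^2)(\kappa^2-m^2)$. This gives $A$. It also shows that $M$ is a simple zero, hence a turning point reached in finite time.

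By \eqref{eq:elastica} and \eqref{eq:Mm}, the numbers $M$ and $m$ determine the curve up to isometry. The {\em Euler solitons} are the curves with $m=0$; they all have the same shape.

\subsection{Bicycle paths. Length and energy}
Denote the back wheel by $b$, the front wheel by $f=x+iy$, and the frame by $v=f-b=e^{i\theta}$. A bicycle path is an absolutely continuous curve $(b,f)$ with $\dot b=uv$ almost everywhere, for a real function $u$. Thus
\begin{equation}\label{eq:velocity}
\dot f=(u+i\dot\theta)v,\qquad |\dot f|^2=u^2+\dot\theta^2.
\end{equation}
Reparametrizing by arc length, we may assume that $\theta$ is Lipschitz and $u$ is bounded. Conversely, any such pair $(u,\theta)$ on $[0,T]$, together with $b(0)$, defines a bicycle path. Its end placements are determined by $b(0)$, $\theta(0)$, $\theta(T)$ and
\[
\Delta b=\int uv\,dt .
\]
Here and below, integrals are over $[0,T]$, and $\Delta$ denotes the increment over this interval.

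The {\em energy} of the path is $E=\int|\dot f|^2dt$. By the Cauchy--Schwarz inequality, a path of length $L$ has $E\ge L^2/T$, with equality at constant speed. So a unit speed path is minimizing if and only if it has the least energy among the paths on $[0,T]$ with the same end placements.

\subsection{Completing the square}

\begin{lemma}
Fix $a\ge0$. For any bicycle path put $\lambda=\dot\theta+a\sin\theta$ and $J(\theta)=\int\lambda^2dt$. Then
\begin{equation}\label{eq:split}
\dot f-a=(u-a\cos\theta+i\lambda)\,v,
\end{equation}
and
\begin{equation}\label{eq:energy}
E=\int(u-a\cos\theta)^2dt+J(\theta)+C,
\end{equation}
where $C=2a\Delta x-a^2T$ depends only on $a$, $T$ and the end placements.
\end{lemma}

\begin{proof}
Subtract $a=(a\cos\theta-ia\sin\theta)v$ from \eqref{eq:velocity} to get \eqref{eq:split}. Then integrate $|\dot f|^2=|\dot f-a|^2+2a\dot x-a^2$.
\end{proof}

\section{The proof of Theorem \ref{thm:main1} (and a little more)}

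The first term of \eqref{eq:energy} vanishes when $u=a\cos\theta$, and the Euler--Lagrange equation of $J$ is $\dot\lambda=a\lambda\cos\theta$. So consider the system
\begin{equation}\label{eq:ode}
u=a\cos\theta,\qquad \dot\theta=\lambda-a\sin\theta,\qquad \dot\lambda=a\lambda\cos\theta.
\end{equation}
Its solutions are smooth and extend to all of $\R$, since $|\dot\lambda|\le a|\lambda|$. By \eqref{eq:split} and \eqref{eq:velocity} they satisfy
\begin{equation}\label{eq:front}
\dot f=a+i\lambda v,\qquad \ddot f=i\lambda(a\cos\theta+i\dot\theta)v=i\lambda\dot f .
\end{equation}
In particular their speed is constant. We call a unit speed solution an {\em $a$-path}. Along an $a$-path, \eqref{eq:front} says that {\em $\lambda$ is the curvature $\kappa$ of the front track}.

Theorem \ref{thm:main1} follows from four claims.

\mn{\bf Claim 1} (Necessity). After a rotation, every unit speed minimizing path is an arc of an $a$-path for some $a\geq0$.

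\mn{\bf Claim 2} (Elasticae). The front track of an $a$-path is a line or a non-inflectional elastica. It lies in a horizontal strip of width $2$.

\mn{\bf Claim 3} (Sufficiency). Every arc of an $a$-path of length $T\le\pi/\max(1,a)$ is minimizing.

\mn{\bf Claim 4} (Shapes). Every non-inflectional elastica is similar to the front track of an $a$-path with $0\le a\le1$.

\subsection{Proving the 1st claim}
{\em First we vary $u$.} The orthogonal projection of $u$ in $L^2[0,T]$ onto the span of $\cos\theta$ and $\sin\theta$ has the form $u_0=\langle p,v\rangle$, with $p\in\C$. Since $\int(u-u_0)v\,dt=0$, replacing $u$ by $u_0$ preserves the end placements. By Pythagoras, it lowers the energy by $\int(u-u_0)^2dt$. Hence
\begin{equation}\label{eq:p}
u=\langle p,v\rangle .
\end{equation}
If $\theta$ is constant, then so is $\dot f=uv$. Rotating so that $\dot f=1$, we get \eqref{eq:ode} with $a=1$ and $\lambda=0$. Otherwise, rotate so that $p=a\ge0$. Then $u=a\cos\theta$.

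\sn{\em Now we vary $\theta$.} Let $\eta$ be smooth and vanish at $0$ and $T$. Put $\theta_\eps=\theta+\eps\eta$ and $v_\eps=e^{i\theta_\eps}$. The $\R$-linear maps
\[
G_\eps:\C\to\C,\qquad G_\eps q=\int\langle q,v_\eps\rangle v_\eps\,dt,
\]
depend smoothly on $\eps$, and $G_0p=\Delta b$. As $\theta$ is continuous and not constant, $\langle G_0q,q\rangle=\int\langle q,v\rangle^2dt>0$ for $q\ne0$. So for small $\eps$ we can define $p_\eps=G_\eps^{-1}\Delta b=p+O(\eps)$.

With $u_\eps=\langle p_\eps,v_\eps\rangle$, the path $(u_\eps,\theta_\eps)$ has the given end placements, and $u_\eps-a\cos\theta_\eps=\langle p_\eps-p,v_\eps\rangle=O(\eps)$. By minimality and \eqref{eq:energy},
\[
0\le J(\theta_\eps)-J(\theta)+O(\eps^2)
=2\eps\int\lambda\,(\dot\eta+a\eta\cos\theta)\,dt+O(\eps^2).
\]
The integral therefore vanishes for every $\eta$. That is, $\lambda$ has the bounded weak derivative $a\lambda\cos\theta$. So $\lambda$ agrees almost everywhere with a Lipschitz function, and \eqref{eq:ode} holds. \qed

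\subsection{Proving the 2nd claim}
The equation $\dot\kappa=a\kappa\cos\theta$ is linear in $\kappa$, so $\kappa$ vanishes everywhere or nowhere. In the first case $\dot f=a$ and the track is a horizontal line. Assume the second. From $\dot f=a+i\kappa v$ we read off
\[
\dot\kappa=a\kappa\cos\theta=a\dot y,\qquad \kappa^2=|\dot f-a|^2=1+a^2-2a\dot x .
\]
Since $\ddot y=\kappa\dot x$, it follows that
\[
\ddot\kappa=a\kappa\dot x=\tfrac12\kappa\,(1+a^2-\kappa^2).
\]
This is \eqref{eq:elastica} with $A=-(1+a^2)/2$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.7,>=stealth]
\draw[gray] (0,0) circle (1);
\draw[gray] (-1.2,0)--(1.2,0);
\draw[->,thick] (0,0)--(-.5,.866) node[above left]{$\dot f$};
\draw[->,thick] (0,0)--(.55,0) node[below]{$a$};
\draw[dashed,thick] (.55,0)--(-.5,.866) node[pos=.2,above right]{$|\kappa|$};
\draw[->] (-.08,.52)--(.174,.829) node[right]{$v$};
\node[below] at (0,0) {$0$};
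\end{tikzpicture}
\caption{The triangle $\dot f=a+i\kappa v$. The frame is perpendicular to the dashed side.}
\label{fig:triangle}
\end{figure}

The triangle inequality gives $|1-a|\le|\kappa|\le1+a$; see Figure \ref{fig:triangle}. As $\kappa$ keeps its sign, it varies by at most $2\min(1,a)$. If $a>0$, then $\dot\kappa=a\dot y$ shows that $y$ varies by at most $2\min(1,1/a)\le2$. If $a=0$, the track is a unit circle. \qed

\subsection{Proving the 3rd claim}
Suppose that a shorter path has the same end placements. Run it at constant speed on $[0,T]$, so that its energy is less than $T$. Write its heading as $\theta+\eta$, with $\eta(0)=0$ and $\eta(T)\in2\pi\mathbb Z$. By \eqref{eq:velocity}, the heading of a path changes by no more than its length. Hence $|\eta(T)|<2T\le2\pi$, and so $\eta(T)=0$.

Put $j(\eps)=J(\theta+\eps\eta)$. Integration by parts and \eqref{eq:ode} give $j'(0)=0$. The cross term $2a\dot\theta\sin\theta$ in $\lambda^2$ is a total derivative, so
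\[
j''(\eps)=2\int\left(\dot\eta^2+a^2\eta^2\cos2(\theta+\eps\eta)\right)dt\ge2\int(\dot\eta^2-a^2\eta^2)\,dt\ge0 .
\]
The last step uses $a\le\pi/T$ and Wirtinger's inequality \cite[\S7.7]{HLP}: $\int\dot\eta^2dt\ge(\pi/T)^2\int\eta^2dt$ for Lipschitz $\eta$ vanishing at $0$ and $T$. Thus $j(1)\ge j(0)$. By \eqref{eq:energy}, the energy of the shorter path is at least $j(1)+C\ge j(0)+C=T$, a contradiction. \qed

\subsection{Proving the 4th claim}
Dilate the elastica so that $M+m=2$, and put $a=(M-m)/2\in[0,1]$. Then $M=1+a$, $m=1-a$, and \eqref{eq:Mm} gives $A=-(1+a^2)/2$. Solve \eqref{eq:ode} with $\theta(0)=\pi/2$ and $\lambda(0)=M$. By \eqref{eq:front}, $\dot f(0)=-1$, so this is an $a$-path. Its curvature solves \eqref{eq:elastica} with the same $A$, and with $\kappa(0)=M$, $\dot\kappa(0)=0$. So does the curvature of the given elastica, if we start at its maximum. The two curves have the same curvature function and are therefore congruent. \qed

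\section{The proof of Theorem \ref{thm:main2}}\label{sec:lines}

The half turn $\Phi(b,f)=(b,2b-f)$ replaces $(u,\theta)$ by $(-u,\theta+\pi)$. By \eqref{eq:velocity}, it takes bicycle paths to bicycle paths of the same speed, so it is an isometric involution. The new front wheel $g=b-v$ has velocity
\[
\dot g=(u-i\dot\theta)v .
\]

\begin{proposition}\label{prop:lines}
A unit speed bicycle path defined on $\R$ is a metric line if and only if $\dot f$ or $\dot g$ is constant.
\end{proposition}

\begin{proof}
If $\dot f$ is constant, the path is a metric line because straight segments are shortest in the plane. Applying $\Phi$, the same holds if $\dot g$ is constant.

Conversely, take a metric line. If $\theta$ is constant, so is $\dot f$, by \eqref{eq:p}. If not, the vector $p$ in \eqref{eq:p} is determined by any interval on which $\theta$ varies, so one $p$ serves for all large intervals. By Claim 1, the whole path is, after a rotation, an $a$-path.

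Since $|a\cos\theta|=|u|\le1$, the horizontal velocity of the back wheel satisfies
\[
0\le\operatorname{Re}\dot b=a\cos^2\theta\le c:=\min(a,1/a),
\]
where $c=0$ if $a=0$. By Claim 2, the back track lies in a horizontal strip of width $4$. So $|\Delta b|\le cT+4$ on $[0,T]$. But we can always join the two end placements by pivoting about the back wheel, riding straight from $b(0)$ to $b(T)$, and pivoting again. Each pivot has length at most $\pi$. Minimality thus requires
\begin{equation}\label{eq:shortcut}
T\le cT+4+2\pi
\end{equation}
for all $T>0$, which forces $a=1$.

Now $\dot\theta^2=1-u^2=\sin^2\theta$, that is, $\lambda(\dot\theta-\sin\theta)=0$. If $\lambda$ vanishes everywhere, then $\dot f=1$. Otherwise it vanishes nowhere, so $\dot\theta=\sin\theta$ and $\dot g=\bar vv=1$.
\end{proof}

It remains to name the curves. Let $f(t)=t$. By \eqref{eq:velocity}, $u=\cos\theta$ and $\dot\theta=-\sin\theta$. Either $v=\pm1$, and then $b$ and $g$ also run along the real axis, or, up to a shift of time and an isometry of the plane,
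\[
v=\tanh t-i\sech t,\qquad b=t-v,\qquad g=t-2v .
\]
Here $b$ is a tractrix. Since $\dot g=v^2$, the curve $g$ has curvature $2\dot\theta=2\sech t$, which solves \eqref{eq:elastica} with $A=-1$ and has infimum $0$. So $g$ is an Euler soliton, and $\operatorname{Im}g=2\sech t$ shows that its width is $2$. By Proposition \ref{prop:lines}, every metric line is of type (1) or (2), and every path of type (1) is a metric line.

Finally, we check that every path of type (2) is the half turn of the path just found. Its back track is a tractrix of some width $w>0$, say $s\mapsto ws-w\tau(s)$ with $\tau(s)=\tanh s-i\sech s$. The frame is tangent to it, so $v=\pm\tau$ and the front track is $ws-k\tau(s)$, with $k=w\mp1$. This curve has width $|k|$, so $k=2$, and $w$ is $1$ or $3$. For $w=3$ its real part is increasing, whereas a soliton has a loop. So $w=1$, the front track is the curve $g$ above, and the path is a metric line. This also proves the statement about $\Phi$. \qed

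\section{Loose ends}

The argument answers a few more questions at no extra cost. The last two answers are also in \cite{ABLMS}.

\mn{\bf Question.} How long does an $a$-path minimize?

\sn At least up to length $\pi/\max(1,a)$, by Claim 3. For $a\neq1$, not beyond length $(4+2\pi)/(1-c)$, by \eqref{eq:shortcut}. The exact value is found in \cite{S1,S2}.

\mn{\bf Question.} Can a shape occur in a second size?

\sn{\bf Yes}, if $0<m<M$. In the proof of Claim 4, dilate instead so that $M-m=2$, and put $a=(M+m)/2>1$. Again $M=1+a$ and $A=-(1+a^2)/2$, so the proof goes through. This gives the `narrow' front track of \cite{ABLMS}, which lies in a strip of width $2/a$. Claim 3 applies to it as well.

\mn{\bf Question.} Does the front track of a minimizing path determine its back track?

\sn{\bf Yes}, unless it is straight. Before we rotate the plane, our equations read $\dot\kappa=\langle ip,\dot f\rangle$ and $\dot f=p+i\kappa v$. When $\kappa\neq0$, the first determines $p$ and the second then determines $v$.

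\end{document}
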